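\documentclass[a4paper,UKenglish]{lipics-v2021}
\usepackage{amsmath,amssymb}
\hideLIPIcs
\nolinenumbers

\newcommand{\pspace}{\ensuremath{\mathsf{PSPACE}}}
\newcommand{\NPc}{\ensuremath{\mathsf{NP}}}
\newcommand{\Ex}{\mathop{\mathbb{E}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vala}{\mathrm{val}_{\forall}}
\newcommand{\valr}{\mathrm{val}_{\mathrm{R}}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\corr}{\mathrm{corr}}
\newcommand{\tr}{\mathop{\mathrm{tr}}}
\newcommand{\score}{\mathrm{sc}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\KL}[2]{\mathrm{D}(#1\,\|\,#2)}
\newcommand{\gx}[3]{\ensuremath{#1\text{-}\textsc{Xor}(#2,#3)}}
\newcommand{\gs}[3]{\ensuremath{#1\text{-}\textsc{Sat}(#2,#3)}}
\newcommand{\para}[1]{\smallskip\noindent\textbf{#1}\quad}

\title{Optimal PSPACE-Hardness of Approximation for Quantified Equations and Clauses}
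\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Optimal PSPACE-Hardness of Approximation}
\authorrunning{Claude}

\begin{document}
\maketitle

\begin{abstract}
H\aa stad proved that it is \NPc-hard to beat a random assignment on linear equations over $\F_2$ with three variables each. If the variables are quantified, so that some of them are set by an adversary or by nature, then approximating the value is known to be \pspace-hard, but only within an unspecified constant factor close to one. We determine the threshold for \pspace-hardness. For equations with $k\ge4$ variables, it is \pspace-complete to distinguish instances where a $1-\eps$ fraction can be satisfied against every opponent from instances where at most $1/2+\eps$ can be satisfied even against a random one. For clauses with $k\geq 4$ literals we obtain the bound $1-2^{-k}+\eps$, which is optimal against nature, with perfect completeness if $k\ge5$. Three variables behave differently: for equations played against nature the threshold is $3/4$. Above it the problem is \pspace-complete, and below it there are quasi-polynomial Merlin--Arthur proofs.
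\end{abstract}

\section{Introduction}
A \emph{quantified Boolean formula} (QBF) describes a game. Two players assign the variables in the order of the prefix, and the existential player tries to satisfy the matrix. Deciding the winner is \pspace-complete~\cite{SM73}, and the problem stays hard when the opponent is replaced by \emph{nature}, who tosses coins~\cite{P85}. When not all constraints can be met, one asks what fraction of them the existential player can secure. For clauses, these optimization problems are known as \textsc{Max-QSat} and \textsc{Max-SSat}.

Without an opponent, the approximability of such problems was settled in two stages. The PCP theorem~\cite{ALMSS98} gave \NPc-hardness for some constant factor. Building on parallel repetition~\cite{R98}, H\aa stad~\cite{H01} then found the optimal factors: $1/2$ for linear equations with $k\geq3$ variables and $1-2^{-k}$ for clauses with $k\ge3$ literals. Both are attained by a random assignment.

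For \pspace, the first stage is due to Condon, Feigenbaum, Lund and Shor. Their \emph{probabilistically checkable debates} show that \textsc{Max-QSat}~\cite{CFLS95} and \textsc{Max-SSat}~\cite{CFLS97} are \pspace-hard to approximate within some constant. Later work shortened these debates~\cite{D11b} and treated games with few rounds~\cite{HRT07,D11a,ACY22}. To the best of our knowledge, the second stage has remained open. Results that build on debates inherit the weak constant; Papadimitriou, Pollner, Saberi and Wajc~\cite{PPSW21} point this out for online stochastic matching. H\aa stad's theorem applies to games too, but it only yields \NPc-hardness, and so leaves open whether a \textsc{Sat} oracle suffices to beat the random assignment. The corresponding question for \emph{reconfiguration} problems over large alphabets, where there is no opponent, was recently answered by Hirahara and Ohsaka~\cite{HO26}.

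The main obstacle is the order of the prefix. Parallel repetition replaces variables by tuples of variables. A tuple can only be assigned when its last member is due, and by then the existential player has seen moves that should have been hidden when the earlier members were chosen.

\para{Our Contributions.}
We carry out the second stage. Let $\vala$ and $\valr$ be the fraction of constraints that the existential player can secure against an adversary and against nature, respectively, so that $\vala\le\valr$. The promise problem \gx{k}{c}{s} asks to distinguish $\vala\ge c$ from $\valr\le s$ for quantified systems of equations with exactly $k$ variables each, and \gs{k}{c}{s} is its analogue for clauses. Hardness of these problems applies to both kinds of opponent at once.

\begin{theorem}\label{thm:main}
For every sufficiently small $\eps>0$, the following problems are \pspace-complete:
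\begin{description}
\item[(a)] \gx{k}{1-\eps}{\frac12+\eps} for every $k\ge4$;
\item[(b)] \gs{k}{1}{1-2^{-k}+\eps} for every $k\ge5$, and \gs{4}{1-\eps}{\frac{15}{16}+\eps};
\item[(c)] \gx{3}{1-\eps}{\frac34+\eps} and \gs{3}{1-\eps}{\frac{15}{16}+\eps}.
\end{description}
This holds even if the innermost variable of every constraint is existential.
\end{theorem}

The bounds in (a) and (b) are optimal, since random play against nature attains $1/2$ and $1-2^{-k}$, respectively. For the instances in (a), greedy play attains $1/2$ even against an adversary. One might expect the $3/4$ in (c) to be an artefact of the proof, but against nature it is the true threshold.

\begin{theorem}\label{thm:three}
For every $s<3/4$ there is a $\delta>0$ such that the problem of distinguishing $\valr(\Phi)\ge1-\delta$ from $\valr(\Phi)\le s$, for systems $\Phi$ of equations with three variables each, has a Merlin--Arthur protocol that runs in time $|\Phi|^{O(\log|\Phi|)}$.
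\end{theorem}

Thus, unless all of \pspace\ has such protocols, H\aa stad's theorem extends to \pspace\ precisely from four variables on. Table~\ref{tab:results} summarizes the results.

\begin{table}[h]
\centering
\begin{tabular}{c|ll}
 & equations & clauses\\ \hline
$k=3$ & $3/4$ (optimal by Theorem~\ref{thm:three}) & $15/16$ (optimality open)\\
$k\ge4$ & $1/2$ (optimal) & $1-2^{-k}$ (optimal)
\end{tabular}
\caption{For games against nature with near-perfect completeness, the gap problem is \pspace-complete for every soundness above the listed value.}\label{tab:results}
\end{table}

Our reduction never forms tuples across rounds. It starts from a protocol in which every message answers all earlier ones, as in~\cite{CFLS97} (see also~\cite{ACY22}). If the input QBF is false, then each message has a \emph{level}, and answering a message forces the level to rise. We inspect a constant number of rounds from a time window of random length. In such a window, levels are nearly independent of time, so they are unlikely to rise throughout. The existential player could defeat this argument if the queries revealed the length of the window, and we hide it with a Hadamard code. Finally, we adapt H\aa stad's tests so that a single universal variable per constraint ties the existential player to the opponent's actual moves.

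\section{Preliminaries}\label{sec:prelims}
We write $[i]$ for $\{1,\dots,i\}$. Bits take values in $\{\pm1\}$, where $-1$ stands for true. Random choices are uniform and independent unless stated otherwise. Two strings are \emph{$\gamma$-close} if they differ in at most a $\gamma$ fraction of their entries. We use Hoeffding's and Pinsker's inequalities and basic properties of entropy $\mathrm H$ and mutual information $\mathrm I$, measured in nats.

\para{Quantified Systems.}
A \emph{quantified system} $\Phi$ consists of a prefix of existential and universal variables and a multiset of constraints. A constraint is either a \emph{clause} or an \emph{equation}, which prescribes the product of some distinct variables. A \emph{strategy} determines each existential variable from the universal variables to its left, and a \emph{play} is an assignment to the universal variables. The value $\vala(\Phi)$ is the largest fraction of constraints that one strategy satisfies in every play. The value $\valr(\Phi)$ is the largest expected fraction that a strategy satisfies in a random play; it does not change if strategies may be randomized. Both values are computable in polynomial space.

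\para{Fourier Expansions.}
For a finite set $\mathcal L$, a \emph{table over $\mathcal L$} is a function $A:\{\pm1\}^{\mathcal L}\to\{\pm1\}$. It has the expansion $A(g)=\sum_{S\subseteq\mathcal L}\hat A(S)\chi_S(g)$, where $\chi_S(g)=\prod_{\alpha\in S}g(\alpha)$ and $\sum_S\hat A(S)^2=1$. If $A$ is \emph{odd}, meaning $A(-g)=-A(g)$, then $\hat A(S)=0$ whenever $|S|$ is even. If $g_1,\dots,g_p$ are random subject to having pointwise product $g$, then
\begin{equation}\label{eq:conv}
\Ex\prod_{j\in[p]}A_j(g_j)=\sum_S a_S\,\chi_S(g),\qquad\text{where } a_S=\prod_{j\in[p]}\hat A_j(S).
\end{equation}
For $p\ge2$, the Cauchy--Schwarz inequality gives $\sum_S|a_S|\le1$.

\para{Proofs of Proximity.}
We use the PCP theorem in the following form.

\begin{theorem}[{\cite[Corollary 9.3]{D07}; see also~\cite{BGHSV06,DR06}}]\label{thm:pcpp}
For every $\gamma>0$ there is a polynomial-time algorithm that turns a circuit $C$ into a verifier with the following properties. The verifier uses $O(\log|C|)$ random bits and non-adaptively reads a constant number of bits from an input $y$ and from a proof of polynomial length. If $C$ accepts $y$, then some proof is accepted with probability $1$. If $y$ is not $\gamma$-close to any input accepted by $C$, then every proof is rejected with probability at least $1/2$.
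\end{theorem}

\section{Building Blocks: Levels, Windows, and Subsampling}\label{sec:blocks}
We reduce from the evaluation of a QBF $\Psi$ with a 3-CNF matrix. Let $n$ be an upper bound on its size; by padding, we may assume that $n$ exceeds any given constant. The reduction uses $R$ \emph{rounds}, where $R$ is polynomial in $n$.

\subsection{Messages and Their Levels}
\begin{lemma}\label{lem:messages}
There are polynomial-time predicates that define a set of \emph{messages}, all of the same polynomial length, and a relation ``$M'$ \emph{answers} $M$ on $\rho$'' for $\rho\in\{\pm1\}^n$, such that:
\begin{description}
\item[(M1)] If $\Psi$ is true, there is a set of \emph{honest} messages such that for every $\rho$ and every set of at most $R$ honest messages, some honest message answers all of them on $\rho$.
\item[(M2)] If $\Psi$ is false, every message $M$ has a level $\lev(M)\in[n^3]$ and a set $\Bad(M)$ of polynomial size such that $\lev(M')>\lev(M)$ whenever $M'$ answers $M$ on some $\rho\notin\Bad(M)$.
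\end{description}
\end{lemma}
\begin{proof}
Identify $\{\pm1\}^n$ with the field $\F$ of order $2^n$. We use the arithmetization of Shamir and Shen~\cite{Sha92,She92}. Start with the polynomial of the matrix and eliminate the quantifiers from the inside out, linearizing all variables before each elimination. In reverse order, this yields polynomials $F_1,\dots,F_{J+1}:\F^n\to\F$ of total degree at most $3n$, where $J\le n^3$. The polynomial $F_{J+1}$ is easy to evaluate, $F_1$ is the constant $1$ if $\Psi$ is true and $0$ otherwise, and
\[F_j(x)=\mathrm{op}_j\bigl(x,F_{j+1}(x^{j,0}),F_{j+1}(x^{j,1})\bigr).\]
Here $x^{j,0}$ and $x^{j,1}$ arise from $x$ by setting one coordinate $x_i$, which depends on $j$, to $0$ and to $1$, and $\mathrm{op}_j(x,u,v)$ is one of $uv$, $u+v-uv$ and $(1-x_i)u+x_iv$.

A message consists of a polynomial curve $\xi:\F\to\F^n$ of degree less than $2JR$ and univariate polynomials $p_1,\dots,p_{J+1}$ of degree at most $6nJR$ such that $p_1=1$ and $p_{J+1}=F_{J+1}\circ\xi$. Fix a set $\mathcal N$ of $2JR$ field elements. The message $(\xi',p')$ answers $(\xi,p)$ on $\rho$ if, for $x=\xi(\rho)$ and every $j\in[J]$, there are $a_0,a_1\in\mathcal N$ with
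\[\xi'(a_0)=x^{j,0},\qquad \xi'(a_1)=x^{j,1},\qquad p_j(\rho)=\mathrm{op}_j\bigl(x,p'_{j+1}(a_0),p'_{j+1}(a_1)\bigr).\]
For (M1), call a message honest if $p_j=F_j\circ\xi$ for all $j$, and interpolate $\xi'$ through the at most $2JR$ required points. For (M2), let $\lev(M)$ be the largest $j$ with $p_j\ne F_j\circ\xi$. It lies in $[J]$ because $p_1\neq F_1$. Let $\Bad(M)$ be the set of roots of $p_j-F_j\circ\xi$ for this $j$. If $\rho\notin\Bad(M)$, then $p_j(\rho)\ne F_j(x)$, so the conditions above force $p'_{j+1}\ne F_{j+1}\circ\xi'$.
\end{proof}

Next, we make the relation locally checkable. Fix an efficient binary linear code of relative distance at least $1/3$ whose length $N$ is a polynomially bounded multiple of $n$; a Reed--Solomon code concatenated with the Hadamard code will do. We extend every $\rho\in\{\pm1\}^n$ periodically to length $N$. Let $\Sigma=\{\pm1\}^2$, and write $\beta^{(1)},\beta^{(2)}$ for the components of a symbol or of a string of symbols. Let $\mathrm{word}(M,\rho)\in\Sigma^N$ have the encoding of $M$ as its first component and $\rho$ as its second. The pair $(\mathrm{word}(M,\rho),\mathrm{word}(M',\rho'))$ is \emph{legal} if $M'$ answers $M$ on $\rho'$. For a constant $\gamma_0>0$, a pair $(y,y')$ is \emph{linked} if $y$ and $y'$ are $\gamma_0$-close to the respective members of a legal pair.

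\begin{lemma}\label{lem:verifier}
For all constants $\gamma_0,\delta>0$ there is a constant $q$ and a polynomial-time verifier as follows. From a random seed of $O(\log n)$ bits it computes $v_1,\dots,v_q\in[N]$, each uniformly distributed, and $z_1,\dots,z_q\in[N']$, where $N'$ is polynomial in $n$. It then reads $y(v_i)$, $y'(v_i)$ and $\pi(z_i)$ for all $i\in[q]$, where $\pi\in\{\pm1\}^{N'}$. If $(y,y')$ is legal, some $\pi$ is always accepted. If $(y,y')$ is not linked, every $\pi$ is accepted with probability at most $\delta$.
\end{lemma}
\begin{proof}
The string $\pi$ holds a copy of $(y,y')$ and a proof, according to Theorem~\ref{thm:pcpp} with parameter $\gamma_0/8$, that the copy is legal. In one trial, we compare $(y,y')$ with the copy at a random $v\in[N]$ and run the verifier of Theorem~\ref{thm:pcpp} on the copy. Suppose $(y,y')$ is not linked. Then the copy differs from $(y,y')$ at more than $\gamma_0N/2$ places $v$, or it differs from every legal pair at more than $\gamma_0N/2$ places, and hence in more than a $\gamma_0/8$ fraction of its $4N$ bits. In both cases the trial fails with constant probability. We repeat the trial and add dummy queries so that both kinds of queries are equally many.
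\end{proof}

\subsection{Random Windows}
A cheating player could let the level grow slowly with time, and then a few rounds drawn from the whole game would have rising levels. To prevent this, we draw them from a window of random length. Similar multi-scale arguments appear in~\cite{GMR08,D12}.

Let $R=b^\ell$ and identify the rounds with the strings in $[b]^\ell$, ordered lexicographically. For $\sigma\in[\ell]$, a \emph{window of scale $\sigma$} is the set of all rounds with a given prefix of length $\sigma-1$. A \emph{random window} has a random scale and a random prefix.

\begin{lemma}\label{lem:windows}
For every round $t$, let $\Lambda_t\subseteq[n^3]$ have at most $L$ elements. Draw rounds $t_1,\dots,t_c$ from one random window. The probability that there are $\lambda_i\in\Lambda_{t_i}$ with $\lambda_i<\lambda_j$ whenever $t_i<t_j$ is at most
\[L^c/c!+c^2/b+c\sqrt{L\ln(n^3+1)/\ell}.\]
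\end{lemma}
\begin{proof}
For a random round $t$ with digits $d_1,\dots,d_\ell$, the chain rule gives
\[\sum_{\sigma\in[\ell]}\mathrm I(\Lambda_t;d_\sigma\mid d_1,\dots,d_{\sigma-1})\le \mathrm H(\Lambda_t)\le L\ln(n^3+1).\]
Within a window of scale $\sigma$, compare the law of $(\Lambda_t,d_\sigma)$ with the product of its marginals. By Pinsker's and Jensen's inequalities, their total variation distance is at most $\sqrt{L\ln(n^3+1)/\ell}$ on average over windows. At the price of the last term, we may thus assume that the $\sigma$-th digits of $t_1,\dots,t_c$ are uniform and independent of each other and of the sets $\Lambda_{t_i}$. These digits are distinct except with probability $c^2/b$. If they are, they put the $c$ rounds in a uniformly random order. Each of the at most $L^c$ choices of $(\lambda_i)_i$ is compatible with at most one order.
\end{proof}

\subsection{Subsampling}
Our last tool says that a dense constraint problem does not become easier on a random sample of its variables. It is a variant of the subsampling theorems in~\cite{AVKK03,BHHS11}. We include a proof, which uses the conditioning argument of~\cite{RT12,BH13}.

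\begin{lemma}\label{lem:subsample}
For every $m$, finite set $\Gamma$ and $\theta>0$, the following holds for all sufficiently large $D$. Let $\Omega$ be any finite probability space and $F:(\Omega\times\Gamma)^m\to[0,1]$. Let $F^*$ be the maximum of $\Ex F$ on $m$ independent samples from a distribution on $\Omega\times\Gamma$ whose first marginal is that of $\Omega$. Then
\[\Ex_{\omega\in\Omega^D}\ \max_{a\in\Gamma^D}\ \Ex_{i_1,\dots,i_m\in[D]}F\bigl((\omega_{i_1},a_{i_1}),\dots,(\omega_{i_m},a_{i_m})\bigr)\le F^*+\theta.\]
\end{lemma}
\begin{proof}
Choose a maximizing $a$ for each $\omega$ and permute the pairs randomly. This gives an exchangeable sequence $Z_i=(\omega_i,a_i)$ in which the $\omega_i$ are independent. For any $j\le D-m$, the left-hand side is at most $\Ex F(Z_{j+1},\dots,Z_{j+m})+m^2/D$.

Let $g=\ln|\Gamma|$ and $Q=\lfloor D^{1/3}\rfloor$. The numbers $h_i=\mathrm H(a_{i+1}\mid\omega_{i+1},Z_{\le i})$ lie in $[0,g]$ and are non-increasing by exchangeability. Hence $h_j-h_{j+m}\le g/Q$ for some $j\le(Q-1)m$. Moreover, independence of the $\omega_i$ gives $(D-i)\,\mathrm I(\omega_{i+1};Z_{\le i})\le\mathrm I(\omega_{>i};Z_{\le i})\le ig$.

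Given $Z_{\le j}$, let $\kappa$ be the distribution that draws $\omega$ from $\Omega$ and then draws $a$ from the law of $a_{j+1}$ given $Z_{\le j}$ and $\omega_{j+1}=\omega$. By the chain rule and exchangeability, the expected Kullback--Leibler divergence of the conditional law of $(Z_{j+1},\dots,Z_{j+m})$ from $\kappa^m$ equals
\[\sum_{i=j}^{j+m-1}\bigl(\mathrm I(\omega_{i+1};Z_{\le i})+h_j-h_i\bigr)\le\frac{Qm^2g}{D-Qm}+\frac{mg}{Q}.\]
This tends to $0$ as $D$ grows. Since $\Ex F\le F^*$ under $\kappa^m$, Pinsker's inequality concludes the proof.
\end{proof}

\section{The Outer Game}\label{sec:outer}
In this section, we combine the building blocks into a game that plays the role of Label Cover in H\aa stad's proof. We first describe it and state its properties (Proposition~\ref{prop:outer}). We then show that every round can be decoded into a short list of strings (Lemma~\ref{lem:list}), and that a label can match suitable listed strings in only a few rounds (Lemma~\ref{lem:good}). Besides $b,\ell,\gamma_0,\delta$ and $q$, the construction has two constant parameters $m$ and $D$.

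\subsection{Construction}
\para{Positions and Probes.}
Each round is meant to supply a string in $\Sigma^P$, where $P$ consists of the \emph{word positions} $v\in[N]$ and the \emph{proof positions} $(z,u,U)$ with $z\in[N']$, $u\in[b]^\ell$ and $U\subseteq[\ell]$. Let $t\langle\sigma,u\rangle$ be the round that takes its first $\sigma-1$ digits from $t$ and its remaining digits from $u$.

Let $s,t$ be rounds in a window of scale $\sigma$. A \emph{probe for $(s,t)$} consists of a random seed of the verifier from Lemma~\ref{lem:verifier}, a random $U\subseteq[\ell]$, and a random $u$ subject to $t\langle\sigma,u\rangle=s$. It has $4q$ \emph{slots}, each of which carries a position. For each $i\in[q]$, one slot belongs to the first round $s$ and carries $v_i$. Three slots belong to the second round $t$ and carry
\[v_i,\qquad(z_i,u,U),\qquad(z_i,u,U\triangle\{\sigma\}).\]
An assignment of symbols to the slots \emph{passes} the probe if $s\ge t$ or if the verifier accepts. Here the first two of the four slots provide $y(v_i)$ and $y'(v_i)$, and the product of the first components of the other two provides $\pi(z_i)$.

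A pair of strings $w,w'\in\Sigma^P$ for rounds $s$ and $t$ fills the slots in the obvious way. We call $(w,w')$ linked if their restrictions to $[N]$ are linked. Once $u$ and $U$ are fixed, $w'$ defines a single string $\pi$. Hence:
\begin{description}
\item[(P1)] If $s<t$ and $(w,w')$ is not linked, it passes a probe for $(s,t)$ with probability at most $\delta$.
\end{description}
Let $\mu$ be the following distribution on $P$. With probability $1/2$ it outputs a random $v\in[N]$. Otherwise it outputs $(z_i,u,U)$ for a random seed and random $i,u,U$. The next property says that a slot does not reveal the window. It holds because $u$ is uniform when $s$ is uniform in the window, and because $U$ and $U\triangle\{\sigma\}$ are both uniform.
\begin{description}
\item[(P2)] Fix a window and a round $t$ in it. Draw $s$ from the window, together with probes for $(s,t)$ and $(t,s)$. A random one of the $4q$ slots belonging to $t$ carries a position with law $\mu$.
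\end{description}

\para{Configurations and Views.}
A random \emph{configuration} $X$ consists of a random window, random rounds $t_1,\dots,t_D$ from it, and a probe for $(t_a,t_{a'})$ for every ordered pair of distinct indices $a,a'\in[D]$. The \emph{pool} of $a$ is the set of the $4q(D-1)$ slots that belong to $t_a$ in the probes involving $a$. Exactly half of them carry word positions. A \emph{label} of $X$ is an assignment of symbols to all slots that passes all probes. Slots that carry the same position may receive different symbols.

A random \emph{view} of $X$ consists of a random $a\in[D]$ and $m$ slots drawn independently from the pool of $a$. We write $x\in P^m$ for their positions. The \emph{projection} of a label is the tuple in $\Sigma^m$ of its symbols on these slots. A random \emph{edge} $e$ of $X$ is a random view together with a random $i\in[m]$, conditioned on $x_i\in[N]$.

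\para{The Prefix.}
In round $t$, the universal player chooses $r_t\in\{\pm1\}^n$. Then the existential player chooses a table $B_{t,x}$ over $\Sigma^m$ for every $x\in P^m$, with one variable per entry. For an edge $e$ we write $B_e=B_{t_a,x}$ and $r_e=r_{t_a}(x_i)$; the latter is a single universal variable. For a label $\alpha$, we let $\pi_e(\alpha)$ be its projection and $h_e(\alpha)=\pi_e(\alpha)_i^{(2)}$. Thus $h_e(\alpha)$ is the value that $\alpha$ claims for $r_e$. For a set $S$ of labels of $X$, we define
\[\corr_X(S)=\Ex_{e,f}\Bigl[r_e\,B_e(f)\prod_{\alpha\in S}h_e(\alpha)f(\pi_e(\alpha))\Bigr],\]
where $f:\Sigma^m\to\{\pm1\}$ is random.

\begin{proposition}\label{prop:outer}
For all constants $\eps\in(0,1)$ and $K\in\mathbb N$, the parameters can be chosen such that there are polynomially many positions and configurations, and the following holds for large $n$.
\begin{description}
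\item[(O1)] If $\Psi$ is true, there is a strategy such that in every play, every $X$ has a label $\alpha_X$ with $B_e(f)=f(\pi_e(\alpha_X))$ and $h_e(\alpha_X)=r_e$ for all $e$ and $f$.
\item[(O2)] If $\Psi$ is false and every $X$ has a label, then every strategy satisfies
\[\Ex_r\Ex_X\max_{|S|\le K}|\corr_X(S)|\le12\eps.\]
\end{description}
\end{proposition}

We choose the parameters in the following order. Let
\[L_0=\lceil K/\eps^2\rceil,\qquad\theta=\eps/K,\qquad L=\lceil4L_0/\theta\rceil,\qquad\gamma_0=\eps/(8K).\]
Choose $c$ with $L^c/c!\le\theta^c/2$, and let
\[\zeta=\theta^c/20,\qquad\delta=\zeta/(cL)^2,\qquad b=\lceil c^2/\zeta\rceil,\qquad\ell=\lceil c^2L\ln(n^3+1)/\zeta^2\rceil.\]
Take $q$ from Lemma~\ref{lem:verifier} and let $\gamma=\min\{\gamma_0,\zeta/(8qc^2)\}$. Finally, choose $m$, then $D$, and then $n$ sufficiently large. All parameters other than $\ell$ and $n$ are constants, and $\ell=O(\log n)$. Hence $R$, $|P|$ and the number of configurations are polynomial in $n$, and each configuration has a constant number of labels. Note also that $R\ge n$.

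\subsection{Decoding the Rounds}
Throughout this subsection, $\Psi$ is false and a strategy and a play are fixed. Let $\mathcal B_t(x)\subseteq\Sigma^m$ be the union of all sets $T$ with $|T|\le K$ and $|\hat B_{t,x}(T)|\ge\eps$. By Parseval's identity, $|\mathcal B_t(x)|\le L_0$. For $w\in\Sigma^P$, we write $w(x)=(w(x_1),\dots,w(x_m))$. Given a set $W_t\subseteq\Sigma^P$, we call $\beta\in\Sigma^m$ \emph{stray} at $(t,x)$ if $\beta\in\mathcal B_t(x)$ and $\beta$ is not $\gamma$-close to $w(x)$ for any $w\in W_t$. The next lemma is a list-decoding statement for direct products in the spirit of~\cite{FK00,IKW12}.

\begin{lemma}\label{lem:list}
There are sets $W_t\subseteq\Sigma^P$ with $|W_t|\le L$, where $W_t$ depends only on the tables of round $t$, such that the following holds. However a label $\alpha_X$ is chosen for each $X$, its projection is stray at $(t_a,x)$ with probability at most $\theta$ over $X$ and the view.
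\end{lemma}
\begin{proof}
Let $\mathrm{ag}(w)=\Pr_{x\sim\mu^m}[w(x)\in\mathcal B_t(x)]$. Let $W_t$ be a maximal set of strings $w$ with $\mathrm{ag}(w)\ge\theta/2$ such that any two of them differ on a set of $\mu$-measure more than $\gamma/2$. Suppose $W_t$ contains $L$ strings. Their tuples $w(x)$ are pairwise distinct except with probability $L^2(1-\gamma/2)^m$. Summing $\mathrm{ag}$ over them gives $L\theta/2\le L_0+L^3(1-\gamma/2)^m<2L_0$, which contradicts the choice of $L$.

For every $w'\in\Sigma^P$, the tuple $w'(x)$ is stray with probability at most $\theta/2$ over $x\sim\mu^m$. This is clear if $\mathrm{ag}(w')<\theta/2$. Otherwise, by maximality, $w'$ differs from some $w\in W_t$ on measure at most $\gamma/2$, and Hoeffding's inequality bounds the probability by $\exp(-\gamma^2m/2)$.

Now condition on the window, on $a$, and on $t_a=t$. Each of the other $D-1$ indices $a'$ independently contributes the round $t_{a'}$ and its two probes with $a$. Let $\Omega$ be the space of such contributions, and let $\Gamma=\Sigma^{4q}$ be the set of assignments to their slots in the pool of $a$. Given $m$ assigned contributions, let $F$ be the probability of obtaining a stray tuple by picking one random slot from each.

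Consider a distribution on $\Omega\times\Gamma$ as in Lemma~\ref{lem:subsample}. By (P2), a random slot yields a position with law $\mu$ together with a symbol. Draw a string $w'$ by sampling, independently for each position, a symbol from its conditional law. For $x$ without repetitions, $w'(x)$ has the same conditional law as the $m$ sampled symbols. Since $\mu$ gives each position mass at most $1/n$, we obtain $F^*\le\theta/2+m^2/n\le3\theta/4$. Lemma~\ref{lem:subsample}, applied with error $\theta/4$, completes the proof.
\end{proof}

If the first component of $w\in\Sigma^P$ on $[N]$ is $\gamma_0$-close to the encoding of a message $M$, then $M$ is unique, and we put $\lev(w)=\lev(M)$ and $\Bad(w)=\Bad(M)$. Otherwise we put $\lev(w)=1$ and $\Bad(w)=\emptyset$. Let
\[\Bad_t=\bigcup_{s<t}\ \bigcup_{w\in W_s}\Bad(w).\]
A string $w\in W_t$ is \emph{stale} if its second component on $[N]$ is $\gamma_0$-close to a member of $\Bad_t$, and \emph{fresh} otherwise. Property (M2) immediately gives:
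\begin{description}
\item[(P3)] If $s<t$, $w\in W_s$, $w'\in W_t$ is fresh, and $(w,w')$ is linked, then $\lev(w)<\lev(w')$.
\end{description}
We call an index $a$ \emph{good} for a label $\alpha$ of $X$ if some fresh $w\in W_{t_a}$ disagrees with $\alpha$ on at most a $2\gamma$ fraction of the pool of $a$.

\begin{lemma}\label{lem:good}
However a label $\alpha_X$ is chosen for each $X$, we have $\Pr_{X,a}[a\text{ is good for }\alpha_X]\le\theta$.
\end{lemma}
\begin{proof}
Suppose not, and draw $a_1,\dots,a_c\in[D]$ independently of $X$. By Jensen's inequality, all of them are good with probability at least $\theta^c$. For each $X$ and each good $a$, fix a witnessing string $w_a$. We bound the probabilities of four events, where the last three include the condition that the $a_i$ are distinct.
\begin{enumerate}
\item Two of the $a_i$ coincide. This has probability at most $c^2/D\le\zeta$.
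\item For some $i\ne j$, the index $a_i$ is good and $w_{a_i}$ disagrees with $\alpha_X$ on a slot of $a_i$ in one of its two probes with $a_j$. Given $X$ and $a_i$, at most $8q\gamma(D-1)$ indices $a_j$ are affected. So the probability is at most $8q\gamma c^2\le\zeta$.
\item For some $i,j$ with $t_{a_i}<t_{a_j}$, a pair in $W_{t_{a_i}}\times W_{t_{a_j}}$ that is not linked passes the probe of $(a_i,a_j)$. By (P1), this has probability at most $c^2L^2\delta=\zeta$.
\item One can choose a string from each $W_{t_{a_i}}$ such that strings of later rounds have strictly larger levels. By Lemma~\ref{lem:windows}, this has probability at most $\theta^c/2+2\zeta$.
\end{enumerate}
Assume that all $a_i$ are good and none of the first three events occurs. Since $\alpha_X$ passes all probes, so do the strings $w_{a_i}$ on the probes among $a_1,\dots,a_c$. Hence $(w_{a_i},w_{a_j})$ is linked whenever $t_{a_i}<t_{a_j}$, and the fourth event occurs by (P3). It follows that $\theta^c\le\theta^c/2+5\zeta<\theta^c$, a contradiction.
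\end{proof}

We are now ready to establish the properties of the outer game.

\begin{proof}[Proof of Proposition~\ref{prop:outer}]
For (O1), the existential player chooses in round $t$ an honest message $M_t$ that answers all earlier ones on $r_t$. For $s<t$, let $\pi_{s,t}$ be a proof that is always accepted for the legal pair $(\mathrm{word}(M_s,r_s),\mathrm{word}(M_t,r_t))$. For $s\ge t$, let $\pi_{s,t}$ be the all-ones string. Let $w_t$ equal $\mathrm{word}(M_t,r_t)$ on $[N]$, and let both components of $w_t(z,u,U)$ be
\[\prod_{\sigma\in U}\pi_{t\langle\sigma,u\rangle,\,t}(z).\]
In a probe for $(s,t)$, the two proof slots for $z_i$ then multiply to $\pi_{s,t}(z_i)$. So the strings $w_t$ fill the slots of every $X$ with a label $\alpha_X$. The tables $B_{t,x}(f)=f(w_t(x))$ satisfy (O1).

For (O2), fix a strategy. Call a play \emph{typical} if, for every $t$ and every product $\rho$ of at most $K$ members of $\Bad_t$, including the empty product, we have $|\Ex_{v\in[N]}r_t(v)\rho(v)|\le\eps$. The set $\Bad_t$ has polynomial size and is determined before $r_t$ is chosen. By Hoeffding's inequality, a random play is atypical with probability at most $n^{O(1)}\exp(-\eps^2n/2)\le\eps$. Since $|\corr_X(S)|\le1$, it suffices to prove the bound $11\eps$ for each typical play.

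Fix such a play, and let $S_X$ attain the maximum for $X$. Given a view, write $t=t_a$, and let $T$ be the set of tuples that are projections of an odd number of labels in $S_X$. For a family $\mathcal T$ of tuples, let
\[\tau(\mathcal T)=\frac2m\sum_{i:\,x_i\in[N]}r_t(x_i)\prod_{\beta\in\mathcal T}\beta_i^{(2)}\ \in[-2,2].\]
Averaging over $f$ and $i$ shows that $\corr_X(S_X)$ is the expectation of $\hat B_{t,x}(T)\,\tau(T)$ over a random view. Each of the following events has probability at most $\eps$ over $X$ and the view.
\begin{description}
\item[(E1)] Some $\alpha\in S_X$ has a stray projection. This follows from Lemma~\ref{lem:list}, as $K\theta=\eps$.
\item[(E2)] The index $a$ is good for some $\alpha\in S_X$. This follows from Lemma~\ref{lem:good}.
\item[(E3)] Some $\alpha\in S_X$ and $w\in W_t$ are $\gamma$-close on the view, but disagree on more than a $2\gamma$ fraction of the pool. Given $X$ and $a$, the probability is at most $KL\exp(-2\gamma^2m)$.
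\item[(E4)] For some $W\subseteq W_t$, the number $\tau((w(x))_{w\in W})$ differs by more than $\eps$ from the correlation $\Ex_{v\in[N]}r_t(v)\prod_{w\in W}w^{(2)}(v)$. Except with probability $m^2/D$, the $m$ slots stem from probes with $m$ different indices, and then $x\sim\mu^m$ given $t$, by (P2). So the probability is at most $m^2/D+2^{L+1}\exp(-\eps^2m/8)$.
\end{description}
Suppose none of these events occurs. If $|\hat B_{t,x}(T)|<\eps$, then $|\hat B_{t,x}(T)\tau(T)|\le2\eps$. Otherwise $T\subseteq\mathcal B_t(x)$. Every $\beta\in T$ is the projection of a label in $S_X$. As (E1) fails, $\beta$ is $\gamma$-close to $w_\beta(x)$ for some $w_\beta\in W_t$. As (E2) and (E3) fail, $w_\beta$ is stale.

We now estimate $\tau(T)$ in three steps, in which repeated factors cancel. Replacing each $\beta$ by $w_\beta(x)$ changes it by at most $4K\gamma$. Passing to the correlation in (E4) changes it by at most $\eps$. Replacing each $w_\beta^{(2)}$ by a nearby member of $\Bad_t$ changes it by at most $2K\gamma_0$. As the play is typical, the result is at most $\eps$ in absolute value. Hence $|\tau(T)|\le2\eps+6K\gamma_0\le3\eps$. Altogether, $\Ex_X|\corr_X(S_X)|\le3\eps+2\cdot4\eps=11\eps$.
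\end{proof}

\section{From the Outer Game to Equations and Clauses}\label{sec:inner}
We now append an innermost existential block that contains tables over the labels of each configuration. The constraints follow H\aa stad's tests for equations and for clauses with four literals~\cite{H01}, with the universal variable $r_e$ as an additional query.

We describe each system by a random experiment that outputs one constraint. The experiment can be driven by a uniform element of a set of polynomial size; for instance, a round in a window is obtained by overwriting the prefix of a uniform round. The system contains one constraint per element of this set. If some configuration has no label, then $\Psi$ is false by (O1), and we output a fixed no-instance instead.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Membership in \pspace\ is clear. Let $\eps<1/2$ be rational, and apply Proposition~\ref{prop:outer} with a $K$ that satisfies $(1-2\eps)^K\le\eps$ and $2^{-K}\le\eps$. We prove the claims with $O(\eps)$ in place of $\eps$.

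\para{Equations with $k\ge4$ variables.}
For each $X$, introduce tables $A_{X,1},\dots,A_{X,k-2}$. Draw $X$, an edge $e$, a function $f$, and a function $\nu$ that maps each label independently to $-1$ with probability $\eps$ and to $1$ otherwise. Draw $g_1,\dots,g_{k-2}$ subject to $\prod_jg_j=\nu\cdot h_e\cdot(f\circ\pi_e)$, and output the equation
\[r_e\cdot B_e(f)\cdot\prod_{j\in[k-2]}A_{X,j}(g_j)=1.\]
If $\Psi$ is true, play as in (O1) and put $A_{X,j}(g)=g(\alpha_X)$. The left-hand side then equals $\nu(\alpha_X)$, so $\vala\ge1-\eps$. If $\Psi$ is false, fix a strategy, a play and $X$. By~\eqref{eq:conv}, the expectation of the left-hand side is
\[\sum_Sa_S(1-2\eps)^{|S|}\corr_X(S)\le\max_{|S|\le K}|\corr_X(S)|+\eps.\]
Now (O2) gives $\valr\le1/2+7\eps$. This proves (a).

\para{Clauses with $k\ge5$ literals.}
For each $X$, introduce tables $A_{X,0},\dots,A_{X,k-3}$. Force all tables, including the $B_{t,x}$, to be odd by representing the entries at $g$ and $-g$ by complementary literals. Draw $X$, $e$, $f$, a sign $s$, and a function $g_0$ on the labels. Draw $g_1,\dots,g_{k-3}$ subject to
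\[s\cdot h_e(\alpha)\cdot f(\pi_e(\alpha))\cdot\prod_{j\in[k-3]}g_j(\alpha)=-1\qquad\text{for all labels $\alpha$ with }g_0(\alpha)=1.\]
Output the clause with the literals $sr_e$, $B_e(f)$ and $A_{X,0}(g_0),\dots,A_{X,k-3}(g_{k-3})$.

If $\Psi$ is true, use the same strategy as before; its tables are odd. Either $g_0(\alpha_X)=-1$, or the other $k-1$ literals have product $-1$. In both cases some literal is true, so $\vala=1$.

If $\Psi$ is false, fix a strategy, a play and $X$. The clause is violated with probability $2^{-k}\Ex\prod_l(1+l)$, where $l$ ranges over its literals. Negating any two of $s,f,g_1,\dots,g_{k-3}$ preserves the distribution and negates the two corresponding literals. So every monomial that contains some but not all of these $k-1$ literals has expectation zero, and so does $A_{X,0}(g_0)$. Apply~\eqref{eq:conv} to $A_{X,1},\dots,A_{X,k-3}$. Only odd sets $S$ on which $g_0$ is constantly $1$ contribute, and the violation probability equals
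\[2^{-k}\Bigl(1-\sum_Sc_S\,a_S\,\corr_X(S)\Bigr),\qquad\text{where }c_S=\Ex_{g_0}\bigl[(1+A_{X,0}(g_0))\cdot\mathbf 1[g_0\equiv1\text{ on }S]\bigr].\]
Since $0\le c_S\le2^{1-|S|}$, the sum is at most $\max_{|S|\le K}|\corr_X(S)|+\eps$. By (O2), we get $\valr\le1-2^{-k}+\eps$.

\para{The remaining cases.}
An equation with $k$ variables is the conjunction of $2^{k-1}$ clauses, and an assignment that violates the equation violates exactly one of them. For $k=4$, this turns the gap in (a) into $1-O(\eps)$ versus $15/16+O(\eps)$, which completes (b).

For (c), replace each equation $y_1y_2y_3y_4=1$ by $y_1y_2p=1$ and $p\,y_3y_4=1$, where $p$ is a new innermost existential variable. Both new equations can be satisfied if the old one is, and exactly one is satisfied otherwise. A value $v$ thus becomes $(1+v)/2$. Passing to clauses as above turns $3/4$ into $15/16$.
\end{proof}

\section{Three Variables per Equation}\label{sec:three}
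In this section, we prove Theorem~\ref{thm:three}. An equation with three variables either avoids the opponent or has at most two existential variables. Equations of the first kind can be handled by an \NPc-witness. For the second kind, we establish:

\begin{proposition}\label{prop:two}
There is a constant $C$ such that for every sufficiently small $\delta>0$, a bounded-error algorithm solves the following problem in time $|\Phi|^{O(\log|\Phi|)}$. The input $\Phi$ is a system in which every equation has at most two existential variables, one of which is its innermost variable. The task is to accept if $\valr(\Phi)\ge1-\delta$ and to reject if $\valr(\Phi)<1-C\delta^{1/4}$.
\end{proposition}

We use a semidefinite relaxation that may look into the future but pays a penalty for doing so. We show that the relaxation can be rounded (Lemma~\ref{lem:round}) and that it can be solved in logarithmically many iterations (Lemma~\ref{lem:iterate}). The notation below is independent of Sections~\ref{sec:blocks} to~\ref{sec:inner}.

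\para{The Relaxation.}
Add a new outermost existential variable and multiply it into all equations with a single existential variable. This preserves the value, since the player may negate all existential variables at once. Discard unused variables, and let $y_1,\dots,y_n$ be the existential variables in prefix order. Each equation $e$ now reads $y_iy_j=s_e(r)$ with $i\ne j$, where $r$ is the play. Let $\mathcal F_i$ denote the part of $r$ that precedes $y_i$, so that $\mathcal F_n$ is all of $r$.

Let $2d_i$ be the fraction of equations that contain $y_i$, and let $\Delta=\mathrm{diag}(d_1,\dots,d_n)$. Then $\tr\Delta=1$. Define the symmetric matrix $M(r)$ by
\[\tr(M(r)X)=\Ex_e\bigl[s_e(r)X_{ij}/\sqrt{d_id_j}\bigr]\qquad\text{for all symmetric }X.\]
Its diagonal is zero. Its operator norm is at most $1$, because $|z^{\top}Mz|\le\Ex_e[z_i^2/d_i+z_j^2/d_j]/2=\sum_iz_i^2$.

For positive definite matrices $Y,Z$ of equal trace, let $\psi(Y)=\tr Y\ln Y$ and $\KL YZ=\tr Y(\ln Y-\ln Z)$. The relative entropy $\mathrm D$ is non-negative and jointly convex, and it does not increase when both arguments are restricted to the same diagonal blocks~\cite{L75}. With $\|\cdot\|$ denoting the Frobenius norm, we also have
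\begin{equation}\label{eq:hell}
\|Y^{1/2}-Z^{1/2}\|^2\le\KL YZ.
\end{equation}
To see this, expand both sides in the two eigenbases and use $(\sqrt a-\sqrt b)^2\le a\ln(a/b)-a+b$.

Let $\mathcal X$ be the set of symmetric matrices $X\succeq\delta\Delta$ with the same diagonal as $\Delta$. A \emph{plan} $X$ assigns a matrix $X(r)\in\mathcal X$ to every play. Let $X_i$ be the leading $i\times i$ block of $\Ex[X\mid\mathcal F_i]$, and let $X_i^-$ be the leading $(i-1)\times(i-1)$ block of $X_i$. Then $X_n=X$ and $X_{i-1}=\Ex[X_i^-\mid\mathcal F_{i-1}]$. The \emph{penalty} and the \emph{score} of a plan are
\[\mathrm{pen}(X)=\sum_{i=2}^n\Ex\KL{X_i^-}{X_{i-1}},\qquad\score(X)=\Ex\tr(MX)-\mathrm{pen}(X).\]
A strategy $y$ of value at least $1-\delta$ yields the plan $(1-\delta)\Delta^{1/2}yy^{\top}\Delta^{1/2}+\delta\Delta$. This plan has penalty $0$ and score at least $1-3\delta$. The next lemma provides the converse.

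\begin{lemma}\label{lem:round}
If some plan has score at least $1-\zeta$ with $0\le\zeta\le1$, then $\valr(\Phi)\ge1-O(\zeta^{1/4})$.
\end{lemma}
\begin{proof}
For $Y\succ0$ and $G\succeq0$, choose a square matrix $U$ with $UU^{\top}=Y$ and let
\[\dist(Y,G)=\min\bigl\{\|U-V\|^2+\tfrac12\tr(G-VV^{\top})\ :\ V\text{ square},\ VV^{\top}\preceq G\bigr\}.\]
This does not depend on the choice of $U$, since any two choices differ by an orthogonal factor on the right. We need two properties of this quantity.

\begin{claim}\label{cl:smooth}
For all $Y$ and $G$ there is a matrix $W$ such that every $\tilde Y\succ0$ with $\tr\tilde Y=\tr Y$ satisfies $\dist(\tilde Y,G)\le\dist(Y,G)-\tr W(\tilde Y-Y)+2\KL{\tilde Y}{Y}$.
\end{claim}
\begin{claimproof}
Take $U=Y^{1/2}$. Up to an additive constant, the objective is $\frac12\|V-2U\|^2$. So the optimal $V$ is the projection of $2U$ onto the convex set $\{V:VV^{\top}\preceq G\}$. This set is closed under right multiplication by contractions $Q$. Hence $E=(2U-V)^{\top}V$ satisfies $\tr(EQ)\le\tr E$ for all such $Q$, which means that $E$ is symmetric and positive semidefinite. Writing $V=WU$, we have $E=U(2W-W^{\top}W)U$. It follows that $W$ is symmetric and $0\preceq W\preceq2I$. Using the same $V$ for $\tilde U=\tilde Y^{1/2}$ gives
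\[\dist(\tilde Y,G)-\dist(Y,G)\le-2\tr(\tilde U-U)^{\top}WU=-\tr W(\tilde Y-Y)+\tr W(\tilde U-U)(\tilde U-U)^{\top}.\]
By~\eqref{eq:hell}, the last term is at most $2\KL{\tilde Y}Y$.
\end{claimproof}

\begin{claim}\label{cl:extend}
Let $Y\succ0$ be an $i\times i$ matrix with leading block $Y^-$ of order $i-1$. Every $G^-\succeq0$ of order $i-1$ is the leading block of some $G\succeq0$ with $G_{ii}=Y_{ii}$ and $\dist(Y,G)\le\dist(Y^-,G^-)$.
\end{claim}
\begin{claimproof}
Let $U$ be the lower triangular Cholesky factor of $Y$, with leading block $U^-$, and let $V^-$ be optimal for $U^-$ and $G^-$. Obtain $V$ from $U$ by replacing $U^-$ with $V^-$. Let $G$ be the sum of $VV^{\top}$ and the matrix $G^--V^-(V^-)^{\top}$, padded with zeros.
\end{claimproof}

Let $X$ be the given plan. Since $\tr(MX)\le1$, we have $\mathrm{pen}(X)\le\zeta$ and $\Ex\tr(MX)\ge1-\zeta$. Put $G_1=X_1$, and obtain $G_i$ from $G_{i-1}$ by applying Claim~\ref{cl:extend} to $X_i$. Then $G_i$ depends only on $\mathcal F_i$. Apply Claim~\ref{cl:smooth} with $Y=X_{i-1}$, $G=G_{i-1}$ and $\tilde Y=X_i^-$. The term with $W$ has expectation zero given $\mathcal F_{i-1}$, so
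\[\Ex\dist(X_i,G_i)\le\Ex\dist(X_{i-1},G_{i-1})+2\Ex\KL{X_i^-}{X_{i-1}}.\]
Therefore $G=G_n$ has the same diagonal as $\Delta$ and satisfies $\Ex\dist(X,G)\le2\zeta$. With $U$ and $V$ attaining $\dist(X,G)$, we have
\[\tr M(X-G)\le\|U-V\|\,\|U+V\|+\tr(G-VV^{\top})\le2\sqrt{\dist(X,G)}+2\dist(X,G).\]
Hence $\Ex\tr(MG)\ge1-O(\sqrt\zeta)$.

The existential player now applies hyperplane rounding~\cite{GW95} online. At step $i$, the player samples $g_i$ from its conditional law given $g_1,\dots,g_{i-1}$ under the centred Gaussian with covariance $G_i$, and sets $y_i=\mathrm{sign}(g_i)$. For every play, the vector $g$ has covariance $G$. Equation $e$ is thus violated with probability $\arccos(c_e)/\pi\le\sqrt{(1-c_e)/2}$, where $c_e=s_eG_{ij}/\sqrt{d_id_j}$. Since $\Ex c_e=\Ex\tr(MG)$, Jensen's inequality concludes the proof.
\end{proof}

To maximize the score, we use a Blahut--Arimoto iteration. It combines features of the versions for directed information~\cite{NP13} and for quantum channels~\cite{RISB21}. For plans $X$ and $Z$, let
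\[\Gamma_Z=\sum_{i\in[n]}(\ln Z_i-\ln Z_i^-),\qquad\score_Z(X)=\Ex\bigl[\tr((M+\Gamma_Z)X)-\psi(X)\bigr],\]
where each logarithm is padded with zeros to order $n$, and terms for the empty block $Z_1^-$ are zero.

\begin{lemma}\label{lem:iterate}
All plans $X$ and $Z$ satisfy $\score(X)-\Ex\KL XZ\le\score_Z(X)\le\score(X)$.
\end{lemma}
\begin{proof}
We have $\Ex\KL{X_i^-}{X_{i-1}}=\Ex[\psi(X_i^-)-\psi(X_{i-1})]$, and so $\mathrm{pen}(X)=\Ex\psi(X)-\sum_i\Ex[\psi(X_i)-\psi(X_i^-)]$. As $Z_i$ depends only on $\mathcal F_i$, it follows that
\begin{align*}
\score(X)-\score_Z(X)&=\sum_{i=1}^n\Ex\bigl[\KL{X_i}{Z_i}-\KL{X_i^-}{Z_i^-}\bigr]\\
&=\Ex\KL XZ-\sum_{i=2}^n\Ex\bigl[\KL{X_i^-}{Z_i^-}-\KL{X_{i-1}}{Z_{i-1}}\bigr].
\end{align*}
The terms in the first line are non-negative by restriction to diagonal blocks, since $X_i$ and $Z_i$ have the same last diagonal entry. The terms of the sum in the second line are non-negative by joint convexity.
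\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Let $T=\lceil(\ln n)/\delta\rceil$. We define plans $Z^0,\dots,Z^T$, starting from the constant plan $Z^0=\Delta$.

Once $Z^j$ is fixed, draw polynomially many random plays. Estimate $\Ex[Z^j\mid\mathcal F_i]$ at $r$ by averaging $Z^j$ over the plays that follow $r$ before $y_i$ and follow one of the samples afterwards. By Hoeffding's inequality and a union bound over all plays, these estimates reach any prescribed inverse-polynomial accuracy for all $r$ and $i$ simultaneously, except with exponentially small probability. All eigenvalues involved are at least $\delta/(2|\Phi|)$, so the matrix logarithm has a polynomial Lipschitz constant. We thus obtain a function $\tilde\Gamma_j(r)$ that is within $\delta$ of $\Gamma_{Z^j}(r)$ in operator norm for every $r$.

Let $Z^{j+1}(r)\in\mathcal X$ approximate the maximizer of the strongly concave function
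\[o(Y)=\tr((M(r)+\tilde\Gamma_j(r))Y)-\psi(Y)\]
over $\mathcal X$. The ellipsoid method computes it deterministically to inverse-polynomial accuracy. By first-order optimality, the exact maximizer $Y^\circ$ satisfies $o(Y^\circ)\ge o(Y)+\KL{Y}{Y^\circ}$ for all $Y\in\mathcal X$. For sufficient accuracy, $Z^{j+1}(r)$ satisfies the same inequality up to an error of $\delta$. Together with Lemma~\ref{lem:iterate}, this shows for every plan $X$ that
\[\score_{Z^j}(Z^{j+1})\ge\score(X)-\Ex\KL X{Z^j}+\Ex\KL X{Z^{j+1}}-3\delta.\]
Moreover, $\KL X\Delta=\psi(X)-\sum_id_i\ln d_i\le\ln n$. Summing over $j$ yields some $j<T$ with $\score_{Z^j}(Z^{j+1})\ge\score(X)-4\delta$.

The algorithm estimates each $\score_{Z^j}(Z^{j+1})$ within $2\delta$ by sampling plays, and accepts if some estimate is at least $1-9\delta$. If $\valr(\Phi)\ge1-\delta$, some plan has score at least $1-3\delta$, and the algorithm accepts. Conversely, if it accepts with accurate estimates, then $\score(Z^{j+1})\ge1-11\delta$ for some $j$ by Lemma~\ref{lem:iterate}, and Lemma~\ref{lem:round} applies. One evaluation of $Z^{j+1}$ takes polynomial time and polynomially many evaluations of $Z^j$. The total running time is therefore $|\Phi|^{O(T)}$.
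\end{proof}

It remains to combine the two kinds of equations.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Call an equation \emph{static} if it has no universal variable, \emph{late} if its innermost variable is universal, and \emph{dynamic} otherwise. Merlin sends an assignment $(r^\circ,y^\circ)$ to all variables. Arthur checks that it violates at most a $\delta$ fraction of the equations and that at most a $2\delta$ fraction of the equations is late. If at least a quarter of the equations is dynamic, he also runs the algorithm of Proposition~\ref{prop:two} on them, with parameter $4\delta$.

Suppose $\valr(\Phi)\ge1-\delta$. Then a suitable assignment exists. Late equations are violated with probability $1/2$ under every strategy, so there are few of them. If the algorithm is run, its input has value at least $1-4\delta$. Hence Arthur accepts with probability at least $2/3$.

Conversely, suppose Arthur accepts with probability greater than $1/3$, and let $w$ be the fraction of static equations. The constant strategy $y^\circ$ satisfies each non-static equation with probability $1/2$. Its value is thus at least $(1+w)/2-\delta$, which is at least $3/4-\delta$ if $w\ge1/2$.

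If $w<1/2$, the algorithm is run, so some deterministic strategy $y'$ violates only an $O(\delta^{1/4})$ fraction of the dynamic equations in expectation. Draw a random play $r'$ privately, and respond to the actual play $r$ with the coordinatewise product
\[y^\circ\cdot y'(r')\cdot y'(r'\cdot r\cdot r^\circ).\]
This is a randomized strategy, and $r'$ and $r'\cdot r\cdot r^\circ$ are independent uniform plays. If an equation is satisfied by each of the three factors under its respective play, then the product satisfies it under $r$. So only an $O(\delta^{1/4})$ fraction of the dynamic equations is violated. Now consider a static equation that $y^\circ$ satisfies, and let $p$ be the expected product of its variables under $y'$. By independence, it is satisfied with probability $(1+p^2)/2\ge1/2$. The value is therefore at least $(1-w)+w/2-O(\delta^{1/4})\ge3/4-O(\delta^{1/4})$.

In both cases, $\valr(\Phi)>s$ if $\delta$ is sufficiently small.
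\end{proof}

\section{Concluding Remarks}
Our results locate the onset of \pspace-hardness for nearly satisfiable linear equations played against nature: at $1/2$ for four or more variables per equation and, unless \pspace\ has quasi-polynomial Merlin--Arthur proofs, at $3/4$ for three. They also show that beating the random assignment is \pspace-hard for \textsc{Max-SSat} with four or more literals per clause.

Several questions remain. For clauses with three literals, we prove hardness at $15/16$ and do not know the threshold. For four literals, we do not obtain perfect completeness. Theorem~\ref{thm:three} concerns games against nature, and the threshold for three-variable equations against an adversary may be lower than $3/4$. Finally, it would be interesting to know whether the algorithm of Proposition~\ref{prop:two} can be made deterministic and polynomial. Together with H\aa stad's theorem, this would make the three-variable problem \NPc-complete for every soundness strictly between $1/2$ and $3/4$ and completeness sufficiently close to $1$.

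\end{document}
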